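\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Anc}{\mathscr{A}nc}
\newcommand{\PM}{\mathrm{P}\overline{\mathcal{M}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
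\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\mfo}{\mathfrak{o}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{\textbf{Classifying compactifications by anchored curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Halpern-Leistner, Fernandez Herrero, Inchiostro and Stephens constructed stacks of degree $0$ anchored curves, with slopes in $[-1,1]$, whose good moduli space is $\overline{M}_g$. We determine, in every degree, all open substacks of the stack of smoothable anchored curves that have a proper good moduli space. They correspond to systems of tilings of intervals, and their moduli spaces are projective. In degree $0$ no bound on the slopes is needed, and the moduli space is always $\overline{M}_g$. We also find every open substack of the stack of all anchored curves with good moduli space $\overline{M}_g$, and we prove a maximality theorem for relatively polarized curves.
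\end{abstract}

\tableofcontents

\section{Introduction}

The moduli of smooth curves has many modular compactifications besides that of Deligne and Mumford. One way to organize them is to fix a large stack of degenerate objects and to ask for all of its open substacks with a proper moduli space. Questions of this kind were studied by Smyth for smoothable curves \cite{Smy13}, and by Fava, Pagani and Viviani for the universal Jacobian \cite{FPV26}. This paper treats the following stack, which was proposed in \cite{HFIS26} as a stack of source curves for Gromov--Witten theory with Artin stack targets.

\begin{defn}[Anchored curves]
An \emph{anchored curve} of genus $g\ge2$ is a semistable twisted curve $\sC$ with a line bundle $\cL$ and a cosection $s:\cL\to\cO_\sC$. One requires that the stabilizers act faithfully on $\cL$, that $\cL$ is ample relative to the stabilization $\sC\to C$, and that $s$ is generically invertible on each component not contracted in $C$. We write $\Anc_g$ for the stack of anchored curves, $\Anc_g^d$ for the open and closed substack where $\deg\cL^\vee=d$, and $\sigma:=s^\vee$ for the dual section.
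\end{defn}

\begin{thm}[{\cite[Thm.~1.0.2, Prop.~2.1.3]{HFIS26}}]\label{T:input}
The stack $\Anc_g$ is algebraic and locally of finite type, has affine diagonal, and is $\Theta$- and $S$-complete.
\end{thm}

An \emph{orientation} of a node $x\in C$ is a labelling of its branches by $-$ and $+$. Let $n_0,\dots,n_r$ be the nodes of $\sC$ over $x$, ordered from $-$ to $+$, and let $P_i$ be the rational component joining $n_{i-1}$ to $n_i$. We allow $r=0$. Let $\ord_\pm(x)$ be the vanishing order of $\sigma$ on the branch $\pm$, divided by the order of the stabilizer there. The \emph{slope} of $n_i$, and the \emph{type} and \emph{multiplicity} of $x$, are
\[
a_i:=\ord_+(x)-\sum_{j>i}\deg\cL|_{P_j},\qquad S_x:=\{a_0<\dots<a_r\},\qquad m_x:=\ord_-(x)+a_0 .
\]
At a smooth point $p\in C$ let $m_p$ be the vanishing order of $\sigma$. We call $Z:=\sum_{p\in C} m_p[p]$ the \emph{cycle} of the anchored curve. It has degree $d$, and it can be negative at nodes.

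The main theorem of \cite{HFIS26} concerns the open substack $\PM_g\subset\Anc_g^0$ of \emph{relatively polarized curves}, which in this notation is defined by $Z=0$ and $S_x\subset[-1,1]$. It says that if $X=-X$ is a finite subset of $[-1,1]\cap\bQ$ containing $0$, then the conditions $S_x\subset X$ define an open substack of $\PM_g$ with good moduli space $\overline M_g$ (\cite[Thm.~1.0.7]{HFIS26}; see Remark~\ref{R:zero} for the condition $0\in X$). We remove the restrictions on the slopes and on the degree, and we prove a converse.

For $d\geq0$, let $\sS_g^d\subset\Anc_g^d$ be the reduced closure of the locus of smooth curves. That locus parameterizes smooth curves with an effective divisor of degree $d$, so $\sS_g^d$ is irreducible. For a non-empty finite set $X\subset\bQ$, let $X^\circ\subset\bR$ be the relative interior of its convex hull. Thus $X^\circ=X$ for a singleton, and $X^\circ=(\min X,\max X)$ otherwise.

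\begin{defn}[Tiling systems]\label{D:tiling}
A \emph{tiling} of a closed interval $J\subset\bR$ is a collection of non-empty finite sets $X\subset\bQ$, called \emph{tiles}, such that the sets $X^\circ$ are pairwise disjoint, all meet $J$, cover $J$, and form a locally finite family. A \emph{tiling system of degree $d\ge0$} is a tuple $\tau=(\tau_0,\dots,\tau_{g-1})$ such that:
\begin{enumerate}[(1)]
\item for $h\ge1$, $\tau_h$ is a tiling of $[0,d]$, and $\tau_{g-h}=d-\tau_h$;
\item if $d=0$, then $\tau_0$ is a tiling of $\{0\}$ with $\tau_0=-\tau_0$;
\item if $d>0$, then $\tau_0$ is a tiling of $\bR$ with $\tau_0=-\tau_0=\tau_0+1$.
\end{enumerate}
\end{defn}

For an oriented separating node $x$, let $h(x)$ be the genus of the $+$ side, and let $e_x$ be the degree of $Z$ on that side, not counting $x$. For a non-separating node put $h(x)=e_x=0$.

\begin{defn}\label{D:Utau}
Let $\sU_\tau\subset\sS_g^d$ be the locus where $S_x+e_x$ is contained in a tile of $\tau_{h(x)}$ for every node $x$ of the stabilization.
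\end{defn}

Reversing the orientation replaces $S_x$ by $m_x-S_x$, so this condition does not depend on the orientation.

\begin{thm}\label{T:main}
For every $d\geq0$, the assignment $\tau\mapsto\sU_\tau$ is a bijection from tiling systems of degree $d$ to non-empty open substacks of $\sS_g^d$ that admit a proper good moduli space. The good moduli space $M_\tau$ of $\sU_\tau$ is projective. If $d=0$, then $M_\tau=\overline M_g$.
\end{thm}

We will see that $\sS_g^d$ is the locus where $Z$ is effective. So $\sS_g^0$ is what one gets from $\PM_g$ by dropping the bound on the slopes. A tiling system of degree $0$ is simply a tuple of finite sets $X_0,\dots,X_{g-1}\subset\bQ$ with
\[
0\in X_h^\circ,\qquad X_0=-X_0,\qquad X_{g-h}=-X_h\quad(h\ge1).
\]
Hence all of $\sS_g^0$ is an increasing union of open substacks with good moduli space $\overline M_g$. In the language of \cite[\S13]{ABB+23}, the morphism $\sS_g^0\to\overline M_g$ is an asymptotically good moduli space.

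For $d>0$, the tiles $\{j\}$ and $\{j,j+1\}$ with $j\in\bZ$ give a stack whose points are those of the relative Hilbert scheme of $d$ points on the universal curve (compare \cite{EP16}). In positive degree there is no exhaustion. Since $\tau_0$ is periodic, no $\sU_\tau$ contains a non-separating bridge on which $\cL$ has degree greater than $1$.

Our second theorem passes from the smoothable component to the whole stack, and identifies the role of the interval $[-1,1]$.

\begin{thm}\label{T:open}
Let $d\ge0$.
\begin{enumerate}[(1)]
\item $\sU_\tau$ is an open substack of $\Anc_g$ if and only if, for each tile $X$, the set $X^\circ$ contains at most one integer. For $d=0$ this means that $X_h\subset[-1,1]$ for all $h$.
\item The open substacks $\sU\subset\Anc_g$ for which $\sU\to\overline M_g$ is a good moduli space are exactly the $\sU_\tau$ with $d=0$ and $X_h\subset[-1,1]$ for all $h$.
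\item If $\sU\subset\Anc_g^d$ is a non-empty open substack with a proper good moduli space, then $\sU\cap\sS_g^d=\sU_\tau$ for some $\tau$. For $d>0$ every $\tau$ occurs. For $d=0$, a system $\tau$ occurs if and only if $X_0\subset[-\frac12,\frac12]$ or $X_h\subset[-1,1]$ for all $h$.
\item In (3), if $d=0$ and $X_0\not\subset[-\frac12,\frac12]$, then $\sU=\sU_\tau\subset\PM_g$. Consequently, no open substack of $\Anc_g^0$ that strictly contains $\PM_g$ is an increasing union of open substacks with proper good moduli spaces.
\end{enumerate}
\end{thm}

The stacks $\sU$ in (3) can have non-smoothable components, and we do not classify those.

Several ideas below come from \cite{HFIS26}, where they appear for relatively polarized curves: the type of a bridge, the description of a bridge by its type, the reading of slopes as degrees, and the fact that a codimension two filling takes unions of types. The main new ingredients are a description of all limits of a smooth anchored curve (\S\ref{S:dvr}), two linear relations among the weights at the nodes (\S\ref{S:filling}), and the shift of slopes that occurs when a zero of $\sigma$ travels around a loop in $C$. The use of periodic subdivisions, polarized by a piecewise linear approximation of a quadratic form, goes back to Mumford \cite{Mum72}.

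\subsection*{Notation and conventions}
The ground field $k$ has characteristic $0$, and points are geometric points. A DVR $R$ is complete with algebraically closed residue field, which suffices for all valuative criteria below. We write $K$, $\pi$ and $\val$ for its fraction field, uniformizer and valuation, and we use subscripts $\eta$ and $0$ for the two fibers of a family over $R$. We pass to finite extensions without comment, so that the relevant points and branches are $K$-rational. A \emph{limit} of a $K$-point is the special fiber of a family extending it over some extension of $R$.

We use the existence theorem \cite[Thm.~A]{AHH23}: an algebraic stack of finite type over $k$ with affine diagonal has a separated good moduli space if and only if it is $\Theta$- and $S$-complete, and this space is proper if and only if every $K$-point has a limit in the stack.

\section{Families of anchored curves}

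In this section we describe the points of $\Anc_g$, the families over a DVR, and the codimension two fillings. We say that an anchored curve lies \emph{over $(C,Z)$} if its stabilization is identified with $C$ and its cycle is $Z$.

\subsection{Points}

Call a finite set $S\subset\bQ$ \emph{admissible} for $m\in\bZ$ if either $\min S<m$ and $\max S>0$, or $(m,S)=(0,\{0\})$. We call the last type \emph{trivial}. For $m\geq0$ put $I_m:=\{0,m\}^\circ$. Then
\begin{equation}\label{E:admissible}
S\text{ is admissible}\iff
\begin{cases}S^\circ\cap I_m\neq\emptyset&\text{if }m\geq0,\\ [m,0]\subset S^\circ&\text{if }m<0.\end{cases}
\end{equation}

\begin{lemma}
For a node $x$ of the stabilization of an anchored curve, $m_x$ is an integer, $S_x$ is admissible for $m_x$, and the order of the stabilizer of $n_i$ is the denominator of $a_i$.
\end{lemma}
\begin{proof}
The age of a line bundle at a point of a smooth twisted curve is the class in $\bQ/\bZ$ of the normalized vanishing order of a local section. The degree is congruent to the sum of the ages, and the ages on the two branches of a balanced node are opposite. By descending induction on $i$, the age of $\cL^\vee$ on the $+$ branch of $n_i$ is $a_i$. Thus $\ord_-(x)\equiv-a_0$ modulo $\bZ$, and faithfulness gives the orders of the stabilizers.

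The section $\sigma$ vanishes on each $P_i$, where $\cL^\vee$ has negative degree. So either both $\ord_-(x)=m_x-\min S_x$ and $\ord_+(x)=\max S_x$ are positive, or $r=0$ and both are zero.
\end{proof}

Suppose that $m=m_x>0$ and $S_x=\{a\}$, where $a$ has denominator $b$. Fix formal coordinates $z$ and $w$ on the $-$ and $+$ branches of $C$ at $x$. Near $x$, the section $\sigma^b$ descends to $C$ and has zero scheme
\[
z^{b(m-a)}+\mu_x w^{ba}=0
\]
for a unique scalar $\mu_x\neq0$. We call $\mu_x$ the \emph{parameter} at $x$. Other nodes have no parameter.

\begin{lemma}\label{L:points}
Let $C$ be a stable curve over an algebraically closed field $\kappa$, and let $Z$ be a cycle on $C$ that is effective on the smooth locus. For every choice of admissible types and of parameters there is an anchored curve over $(C,Z)$ with these invariants. It is unique up to isomorphism over $C$.
\end{lemma}
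\begin{proof}
The types determine $\sC$ up to isomorphism over $C$. On the normalization of a stable component, $(\cL^\vee,\sigma)$ is given by the effective divisor prescribed by $Z$ and the numbers $\ord_\pm$. On each $P_i$ there is a unique line bundle with the required degree and ages. The ages match at the nodes, so these data can be glued.

At a node of trivial type, $\sigma$ determines the gluing. At the other nodes $\sigma$ vanishes and imposes no condition. Modulo scalars on the $P_i$, the gluings form a torsor under a product of copies of $\kappa^*$, one for each node $x$ of non-trivial type.

If there is a bridge over $x$, rotate $P_1$. Since $\deg\cL|_{P_1}\ne0$, the rotation has different weights on the two end fibers of $\cL$, so it acts transitively on the factor for $x$. If $S_x=\{a\}$, write $z=\zeta^b$ and $w=\omega^b$. The divisor of $\sigma$ has equation $\zeta^{b(m-a)}+\lambda\omega^{ba}$, the factor for $x$ rescales $\lambda$, and $\mu_x=\lambda^b$. The maps $\omega\mapsto\epsilon\omega$ with $\epsilon^b=1$ are induced by automorphisms of $\sC$ over its coarse space \cite[Thm.~7.1.1]{ACV03}. They permute the $b$-th roots of $\mu_x$ transitively, because $ba$ is prime to $b$.
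\end{proof}

The dual graph, the types and the multiplicities at the nodes are generically constant in a family over an integral base. They are therefore locally constructible functions on $\Anc_g$.

\subsection{Families over a DVR}\label{S:dvr}

A \emph{degeneration} is a stable curve $C\to\Spec R$ with a cycle $Z_\eta$ on $C_\eta$ that is effective on the smooth locus. We write $Z_0$ for the specialization of $Z_\eta$. A node $x_0\in C_0$ is \emph{persistent} if it is the limit of a node $x\in C_\eta$, and \emph{smoothed} otherwise. In the persistent case we orient $x$ and $x_0$ compatibly, and we let $q_\pm\ge0$ be the degree of the part of $Z_\eta$ away from $x$ that specializes to $x_0$ along the branch $\pm$.

\begin{lemma}\label{L:specialization}
Consider a family of anchored curves over $R$ with stabilization $C$ and generic cycle $Z_\eta$. The cycle of the special fiber is $Z_0$. A node of $\sC_\eta$ of slope $a$ specializes to a node of $\sC_0$ of slope $a+q_+$. In particular, $S_x+q_+\subset S_{x_0}$.
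\end{lemma}
\begin{proof}
Choose $N>0$ such that $\cL^{N}$ descends to the coarse curve, and consider there the complex $[\sigma^N:\cO\to\cL^{-N}]$ in degrees $-1,0$. It is a direct sum of complexes supported on the connected components of $V(\sigma)$. For a connected component $W$ of the zero locus in a fiber, define its \emph{local degree} to be $1/N$ times the Euler characteristic of the corresponding summand. Passing to the normalization does not change this number. So it is the sum of the degrees of $\cL^\vee$ on the components contained in $W$ and of the normalized vanishing orders of $\sigma$ on the other branches meeting $W$. If $W$ lies over $p$, this is $m_p$.

As $R$ is henselian and $V(\sigma)$ is proper, each connected component of $V(\sigma)$ has connected special fiber. The cohomology of the corresponding summand is a perfect complex over $R$ that commutes with base change. Hence the local degree of a component in the special fiber is the sum of the local degrees of the components specializing into it. This proves the first claim.

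For the second, normalize the family along the given node. In either fiber, the slope of that node is the local degree at its preimage on the $+$ side, taken to be $0$ if $\sigma$ does not vanish there. Now apply the same conservation law.
\end{proof}

For a separating node, $e_x=e_{x_0}+q_+$. So the shifted slopes $a+e_x$ are constant under specialization.

Now let $x_0$ be a smoothed node, with formal equation $zw=t\neq0$ and with $z$ a coordinate on the $-$ branch. Let $z_1,\dots,z_m\in R$ be the $z$-coordinates of the points of $Z_\eta$ specializing to $x_0$, repeated according to multiplicity. Then $0<\val z_j<\val t$. Define the \emph{center} of $x_0$ and, if $m>0$, its \emph{residue} by
\[
c:=\frac{\val(z_1\cdots z_m)}{\val t}\in I_m\cap\bQ,\qquad \mu:=\frac{\big((-1)^mz_1\cdots z_m\big)^b}{t^{bc}}\bmod\pi,
\]
where $b$ is the denominator of $c$. Neither changes when $R$ is extended.

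\begin{lemma}\label{L:center}
For a family as in Lemma~\ref{L:specialization} and a smoothed node $x_0$, we have $c\in S_{x_0}^\circ$. If the special fiber has a parameter at $x_0$, then it equals $\mu$.
\end{lemma}
\begin{proof}
Work on the coarse surface over the complete local ring of $C$ at $x_0$. Write $P_0$ and $P_{r+1}$ for the two stable branches and $\ell_i$ for the thickness of $n_i$, so that $\ell:=\val t=\sum\ell_i$. The function $F:=\prod_j(1-z_j/z)$ restricts to $1$ on $P_0$ and has order $-(m-c)\ell$ along $P_{r+1}$. Hence
\[
G:=\dv\sigma-\dv F=\sum_{i=0}^{r+1}g_iP_i,\qquad g_0=0,\quad g_{r+1}=(m-c)\ell .
\]
We have $P_i\cdot P_{i+1}=1/\ell_i$. The equations $G\cdot P_0=\ord_-(x_0)=m-a_0$ and $G\cdot P_i=a_{i-1}-a_i$, for $1\le i\le r$, are therefore equivalent to
\begin{equation}\label{E:slopes}
g_{i+1}-g_i=(m-a_i)\ell_i\qquad(0\le i\le r).
\end{equation}
Summing gives $\sum a_i\ell_i=c\sum\ell_i$, so $c\in S_{x_0}^\circ$.

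If $r=0$, then $G=(m-c)\dv z$. So $\sigma^b$ has local equation $z^{b(m-c)}F^b=(w/t)^{bc}\prod_j(z-z_j)^b$. This restricts to $z^{b(m-c)}$ on $P_0$ and to $\mu w^{bc}$ on $P_1$.
\end{proof}

\begin{lemma}\label{L:construction}
Let $(C,Z_\eta)$ be a degeneration. For each node $x\in C_\eta$ choose an admissible type $S_x$, and assume $q_\pm=0$ if it is trivial. For each smoothed node choose a finite set $S\subset\bQ$ with $c\in S^\circ$. Then there is a family of anchored curves with stabilization $C$, generic cycle $Z_\eta$ and generic types $S_x$, whose special fiber has types $S_x+q_+$ at the persistent nodes and the chosen types at the smoothed nodes. The parameters of the special fiber at persistent nodes can be prescribed.
\end{lemma}
\begin{proof}
Normalize $C$, so that each persistent node is replaced by two sections $x^\pm$. Let $\overline Z$ be the closure of the part of $Z_\eta$ in the smooth locus.

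Consider a smoothed node with $S=\{a_0<\dots<a_r\}$. Since $c\in S^\circ$, there are positive rational numbers $\ell_i$ with $\sum\ell_i=\ell$ and $\sum a_i\ell_i=c\ell$. After extending $R$, all $\ell_i$ and $a_i\ell_i$ are integers. Partially resolve the node to a chain with thicknesses $\ell_i$, and define $G$ by $g_0=0$ and \eqref{E:slopes}. Then $g_{r+1}=(m-c)\ell$, so near the chain $\dv F+G=\overline Z+E$ with $E$ exceptional. We have $E\cdot P_i\le a_{i-1}-a_i<0$ for $1\le i\le r$, so $E$ is effective by the negativity lemma.

In the local class group $\bZ/\ell_i$ at $n_i$, the divisor $\overline Z+E$ has class $(m-a_i)\ell_i$, whose order is the denominator $b_i$ of $a_i$. Give $n_i$ the twisted structure of order $b_i$, with chart $\zeta\omega=\pi^{\ell_i/b_i}$ \cite{Ols07}. The divisor becomes Cartier, and the stabilizer acts faithfully on its line bundle.

Do this at all smoothed nodes. Then take root stacks along $x^\pm$, of orders the denominators of the required numbers $\ord_\pm(x)$, and add $\ord_\pm(x)\,x^\pm$ to the divisor. This defines $(\cL^\vee,\sigma)$. If $|S_x|\ge2$, insert between $x^-$ and $x^+$ the constant bridge of type $S_x$, with its line bundle and the zero section. If $|S_x|=1$, glue $x^-$ to $x^+$. These are gluings along gerbes as in \cite[App.~A]{AGV08}, and the line bundles glue because their ages match. For the trivial type we glue them by means of $\sigma$, which is invertible along $x^\pm$. For the other singleton types, rescaling the gluing gives any parameter on the special fiber. The types are as stated by \eqref{E:slopes} and Lemma~\ref{L:specialization}.
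\end{proof}

Given $(C_0,Z_0)$ and a set of nodes of non-negative multiplicity, there is a degeneration that smooths exactly these nodes, has arbitrary prescribed centers $c\in I_m\cap\bQ$ and residues there, and has $q_\pm=0$ at the other nodes. Indeed, smooth the chosen nodes with sufficiently divisible thickness $\ell$, take each $z_j$ to be a suitable unit times $\pi^{c\ell/m}$, and lift the rest of $Z_0$. We call such a degeneration a \emph{smoothing} of these nodes.

\begin{coroll}\label{C:smoothing}
\leavevmode
\begin{enumerate}[(1)]
\item If $C_\eta$ is smooth, the limits of the anchored curve $(C_\eta,Z_\eta)$ are exactly the points over $(C_0,Z_0)$ for which each $S_x^\circ$ contains the center of $x$ and each parameter equals the residue.
\item Every anchored curve has a generization in which a given set of nodes of non-negative multiplicity is smoothed, while the other nodes keep $m_x$, $e_x$ and $S_x$.
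\item A point of $\Anc_g^d$ lies in $\sS_g^d$ if and only if its cycle is effective.
\end{enumerate}
\end{coroll}
\begin{proof}
Part (1) combines Lemmas~\ref{L:points}, \ref{L:specialization}, \ref{L:center} and \ref{L:construction}. For (2), use \eqref{E:admissible} to choose a smoothing with centers in $S_x^\circ$ and with residues equal to the parameters. Then apply Lemmas~\ref{L:construction} and \ref{L:points}. Part (3) follows from (2) and Lemma~\ref{L:specialization}.
\end{proof}

\subsection{Codimension two fillings}\label{S:filling}

Let $Y$ be either $\Spec R[u,v]/(uv-\pi)$, with $\Gm$-weights $1$ and $-1$ on $u$ and $v$, or $\Spec R[v]$, with $v$ of weight $-1$ and $u:=\pi$ of weight $0$. Let $\mfo$ be the point $u=v=0$. Recall that $S$-completeness and $\Theta$-completeness ask, for these two surfaces respectively, that morphisms from $(Y\setminus\mfo)/\Gm$ extend uniquely over $Y/\Gm$.

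Consider a family of anchored curves over $Y/\Gm$. Since $\Mbar_g$ is separated and Deligne--Mumford, its stabilization is pulled back from a stable curve $C$ over $R$; see \cite[\S3.4]{HFIS26}. Fix an oriented node $x\in C_0$, and let $T$ be its type in the fiber over $\mfo$. Let $T_u$ and $T_v$ be the subsets of $T$ given by the nodes that persist along $u=0$ and along $v=0$, respectively.

\begin{lemma}\label{L:filling}
We have $T=T_u\cup T_v$. If there is a real number $c$ with $T_u\le c\le T_v$ or $T_v\le c\le T_u$, then $T=T_u$.
\end{lemma}
\begin{proof}
By linear reductivity, the coarse family has a formal equation $zw=t_i$ at $n_i$ with $z$, $w$ and $t_i\in\widehat\cO_{Y,\mfo}$ homogeneous. Let $\gamma_i$ be the sum of the weights of $z$ and $w$. Being homogeneous and not a unit, $t_i$ is zero or a unit times a non-constant monomial in $u,v$. This proves that $T=T_u\cup T_v$. It also shows that
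\begin{equation}\label{E:signs}
\gamma_i\geq0\ \text{ if }a_i\in T_u\setminus T_v,\qquad \gamma_i<0\ \text{ if }a_i\in T_v\setminus T_u .
\end{equation}

Let $p_i$ be the weight of the coordinate of the coarse curve of $P_i$ at $n_i$, and put $p_0=p_{r+1}=0$. Since $\Gm$ acts trivially on the stable components, $\gamma_i=p_i-p_{i+1}$. The section $\sigma$ is invariant, so $\cL$ has weight $0$ on the stable components. Across $P_i$ the weight of $\cL$ changes, up to a uniform sign, by $p_i\deg\cL|_{P_i}=p_i(a_i-a_{i-1})$. Therefore
\[
\sum_i\gamma_i=0\qquad\text{and}\qquad\sum_ia_i\gamma_i=\sum_{i=1}^rp_i(a_i-a_{i-1})=0 .
\]
Let $c$ be as in the statement. Every $a_i\neq c$ lies in exactly one of $T_u$ and $T_v$. By \eqref{E:signs}, the terms of $\sum(a_i-c)\gamma_i=0$ all have the same weak sign. Hence $\gamma_i=0$ whenever $a_i\neq c$, and then $\sum\gamma_i=0$ gives $\gamma_i=0$ for all $i$. Now \eqref{E:signs} shows that $T_v\setminus T_u$ is empty.
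\end{proof}

\begin{coroll}\label{C:union}
Let $\xi'$ and $\xi''$ be limits of a $K$-point $\xi_\eta$ of $\Anc_g$, with types $S'_x$ and $S''_x$. Then both specialize to a limit $\xi'\vee\xi''$ of $\xi_\eta$ with types $S'_x\cup S''_x$. Any $S$-complete locally closed substack that contains $\xi_\eta$, $\xi'$ and $\xi''$ contains $\xi'\vee\xi''$.
\end{coroll}
\begin{proof}
Over a common extension of $R$, the two families define a morphism from $(Y\setminus\mfo)/\Gm$ for the first surface $Y$. It extends uniquely by Theorem~\ref{T:input}. Let $\xi'\vee\xi''$ be the fiber over $\mfo$. The cycle is constant along both axes, so Lemma~\ref{L:specialization} identifies $T_u$ and $T_v$ with $S'_x$ and $S''_x$. Restricting to the curve $u=v$ shows that this fiber is a limit of $\xi_\eta$. The last claim follows from the uniqueness of the extension.
\end{proof}

Call two points $\xi',\xi''$ over the same pair $(C,Z)$, with $Z$ effective, \emph{linked} if $(S'_x)^\circ$ meets $(S''_x)^\circ$ for every $x$, and their parameters agree wherever both have one. Three intervals that meet pairwise have a common point. So \eqref{E:admissible} and Corollary~\ref{C:smoothing}(1) show that linked points are limits of the same smooth anchored curve, and Corollary~\ref{C:union} applies to them. In particular, by Lemma~\ref{L:points},
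\begin{equation}\label{E:linked}
\text{if $\xi',\xi''$ are linked and $S'_x\subset S''_x$ for all $x$, then $\xi'$ specializes to $\xi''$.}
\end{equation}

\begin{remark}\label{R:zero}
In \cite[Thm.~1.0.7]{HFIS26} the allowed types of bridges form a collection $\mathcal B$, and nodes without a bridge are always allowed. One should add to \cite[Hyp.~1.0.5]{HFIS26} that $S\in\mathcal B$ implies $S\cup\{0\}\in\mathcal B$. For example, $\mathcal B=\{\{-1,1\}\}$ allows the linked types $\{0\}$ and $\{-1,1\}$ but not their union, so the resulting stack is not $S$-complete. With this addition, the finite collections $\mathcal B$ give the stacks recalled in the introduction. In Theorem~\ref{T:main} one may have $0\notin X_h$, and then every node with $h(x)=h$ carries a bridge.
\end{remark}

\section{The smoothable component}

In this section we prove Theorem~\ref{T:main}. We construct $M_\tau$, show that there are no other proper good moduli spaces, and then produce an ample line bundle.

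\subsection{Existence of the moduli spaces}

\begin{prop}\label{P:existence}
For every tiling system $\tau$, the locus $\sU_\tau$ is open in $\sS_g^d$ and has a proper good moduli space $M_\tau$.
\end{prop}
\begin{proof}
Say that a set $S$ of slopes over $x$ is \emph{allowed} if $S+e_x$ lies in a tile of $\tau_{h(x)}$. By Lemma~\ref{L:specialization}, a set of nodes in the generic fiber of a family over $R$ has allowed slopes if and only if its specialization does. For separating nodes this is the constancy of $a+e_x$. For non-separating nodes, either $\tau_0$ is periodic, or the cycles vanish and $q_+=0$.

\medskip\noindent\textbf{Step 1: openness.} Subsets of allowed sets are allowed, so $\sU_\tau$ is stable under generization. It is locally constructible, hence open.

\medskip\noindent\textbf{Step 2: completeness.} A morphism $(Y\setminus\mfo)/\Gm\to\sU_\tau$ extends uniquely to $Y/\Gm\to\Anc_g$ by Theorem~\ref{T:input}. As $Y$ is reduced, the extension factors through $\sS_g^d$. At each node, each of $T_u$ and $T_v$ is empty or allowed. If one is empty, or if they lie in the same tile after the shift by $e_x$, then $T=T_u\cup T_v$ is allowed. Otherwise they lie in two different tiles. These have disjoint interiors, so they are weakly separated by a real number, and Lemma~\ref{L:filling} gives $T=T_u$. In all cases $\mfo$ maps to $\sU_\tau$.

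\medskip\noindent\textbf{Step 3: boundedness.} Since $0\le m_x,e_x\le d$, only finitely many types occur. This bounds the number of components of $\sC$ and the orders of its stabilizers, and it leaves finitely many choices for the multidegree and ages of $\cL$. Such pairs $(\sC,\cL)$ form a bounded family, and so do their cosections. Thus $\sU_\tau$ has a separated good moduli space $M_\tau$ of finite type.

\medskip\noindent\textbf{Step 4: properness.} Properness of a separated algebraic space of finite type can be tested on $K$-points lying over its generic points. After a finite extension, these lift to any given dense open substack of $\sU_\tau$. So consider a smooth $K$-point and its stable reduction. At a node $x$ of the special fiber with center $c$ we have $c+e_x\in[0,d]$. Hence there is a tile $X\in\tau_{h(x)}$ with $c+e_x\in X^\circ$. Lemma~\ref{L:construction}, applied with the sets $X-e_x$, gives a limit in $\sU_\tau$.
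\end{proof}

\subsection{The classification}

The \emph{restriction} $\tau|_{J'}$ of a tiling to a closed subinterval $J'$ consists of the tiles $X$ for which $X^\circ$ meets $J'$. A tiling of a given interval is determined by its tiles with at least two elements.

\begin{prop}\label{P:classification}
A non-empty open substack $\sU\subset\sS_g^d$ with a proper good moduli space is equal to $\sU_\tau$ for a unique tiling system $\tau$.
\end{prop}
\begin{proof}
The stack $\sU$ is quasi-compact, so finitely many types occur in it. It is $S$-complete, and each of its $K$-points has a limit in $\sU$. It contains every smooth point of $\sS_g^d$, because such a point is the unique limit of a $K$-point lying over the generic point of $\sS_g^d$.

\medskip\noindent\textbf{Step 1: a curve with one node.} Fix a pair $(C,Z)$, where $Z$ is effective and $C$ has a single oriented node, of multiplicity $m$. An admissible type with at least two elements determines a point over $(C,Z)$. Let $\cT(C,Z)$ be the set of such types whose point lies in $\sU$. For points over $(C,Z)$, the following hold.
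\begin{enumerate}[(a)]
\item If $S\in\cT(C,Z)$, some point of type $S'$ lies in $\sU$, and $S^\circ\cap(S')^\circ\ne\emptyset$, then $S\cup S'\in\cT(C,Z)$. This is Corollary~\ref{C:union}.
\item If $S\in\cT(C,Z)$ and $S'\subset S$ is admissible with $(S')^\circ\subset S^\circ$, then all points of type $S'$ lie in $\sU$. This follows from \eqref{E:linked} and openness.
\item If $c\in I_m\cap\bQ$ lies in no $S^\circ$ with $S\in\cT(C,Z)$, then all points of type $\{c\}$ lie in $\sU$. Indeed, a smoothing with center $c$ and any residue has a limit in $\sU$, and Corollary~\ref{C:smoothing}(1) leaves only one possibility for it.
\end{enumerate}
By (a), the maximal elements of $\cT(C,Z)$ have disjoint interiors. By (c) and the finiteness of the set of types, these interiors cover $[0,m]$ up to finitely many rational points. Adding those points as singletons gives a tiling $\tau(C,Z)$ of $[0,m]$. An endpoint of one of the maximal elements lies in the interior of none. So (a), (b) and (c) show that a point over $(C,Z)$ lies in $\sU$ if and only if its type is contained in a tile of $\tau(C,Z)$.

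\medskip\noindent\textbf{Step 2: varying the pair.} Consider a degeneration with effective cycle whose two fibers have one node each. Let $m$ be the multiplicity of the generic node, and let $S$ be admissible for $m$, with $|S|\ge2$. If $S+q_+\in\cT(C_0,Z_0)$, then $S\in\cT(C_\eta,Z_\eta)$ by Lemma~\ref{L:construction} and openness. Conversely, if $S\in\cT(C_\eta,Z_\eta)$, then its point has a limit in $\sU$. The type of this limit contains $S+q_+$, so $S+q_+\in\cT(C_0,Z_0)$ by (b). A set with at least two elements is admissible for $m$ exactly when its interior meets $[0,m]$. We conclude that
\begin{equation}\label{E:transport}
\tau(C_\eta,Z_\eta)+q_+=\tau(C_0,Z_0)|_{[q_+,\,q_++m]} .
\end{equation}

Curves with one oriented node $x$ and a given value $h=h(x)$ form an irreducible stack. Comparing each of them with the generic one, \eqref{E:transport} shows that $\tau_h:=\tau(C,d[x])$ depends only on $h$. Reversing the orientation gives $\tau_{g-h}=d-\tau_h$ for $h\geq1$, and $\tau_0=d-\tau_0$.

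Now take any pair $(C,Z)$ as in Step 1, and replace the $d-m$ points of $Z$ in the smooth locus by independent generic points of their components. The resulting pair specializes both to $(C,Z)$, with $q_\pm=0$, and to $(C,d[x])$. Hence
\begin{equation}\label{E:restrict}
\tau(C,Z)+q=\tau_h|_{[q,\,q+m]}.
\end{equation}
Here $q=e_x$ if $h\geq1$. If $h=0$, then $q$ can be \emph{any} integer between $0$ and $d-m$, since each point may approach the node along either branch.

Suppose $d>0$. Taking $h=0$ and $m=d-1$ in \eqref{E:restrict} gives $\tau_0|_{[1,d]}=\tau_0|_{[0,d-1]}+1$. If $X\in\tau_0$ and $X^\circ+1$ meets $[0,d]$, then the interval $X^\circ$ meets $[0,d-1]$, so $X+1\in\tau_0$. The same holds with $-1$ in place of $+1$. By induction, every integer translate of a tile whose interior meets $[0,d]$ is a tile. Two translates whose interiors meet can be moved together so that they meet inside $[0,d]$, so they coincide. Thus $\tau_0$ extends uniquely to a periodic tiling of $\bR$, which we again call $\tau_0$. It satisfies $\tau_0=-\tau_0$.

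We have obtained a tiling system $\tau$. By \eqref{E:restrict}, the stacks $\sU$ and $\sU_\tau$ have the same points over curves with at most one node. No other system has this property, since the tiles are recovered from the maximal types over the pairs $(C,d[x])$.

\medskip\noindent\textbf{Step 3: several nodes.} Let $\xi\in\sU$, and let $x$ be a node of its stabilization. Smoothing all other nodes as in Corollary~\ref{C:smoothing}(2) gives a point of $\sU$ with one node and the same $S_x+e_x$. Hence $\sU\subset\sU_\tau$.

Conversely, let $\xi\in\sU_\tau$ have types $S_x$. Write it as a limit of a smooth point $\xi_\eta$, with centers $c_x$. Let $X_x$ be the set such that $X_x+e_x$ is the tile of $\tau_{h(x)}$ with $c_x\in X_x^\circ$. Then $S_x\subset X_x$. Indeed, $S_x+e_x$ lies in a tile. Either $c_x+e_x$ is in the interior of that tile, or it is an endpoint of it, in which case $S_x=\{c_x\}=X_x$.

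The point $\xi_\eta$ has limits in $\sU$. By Corollary~\ref{C:union} and finiteness, one of them, say $\xi^*$, has types $S_x^*$ containing those of all the others. We claim that $X_x\subset S_x^*$ for each $x$. If $X_x=\{c_x\}$, this holds because $\xi^*\in\sU_\tau$ gives $S_x^*\subset X_x$, as above.

If $|X_x|\ge2$, take a smoothing of all nodes other than $x$, with the same centers and residues as $\xi_\eta$. The point of type $X_x$ over its generic fiber lies in $\sU$ by Step 2, so it has a limit $\xi'\in\sU$. The type of $\xi'$ at $x$ contains $X_x$, so it has $c_x$ in its interior and carries no parameter. At the other nodes, $\xi'$ satisfies the conclusion of Lemma~\ref{L:center}. By Corollary~\ref{C:smoothing}(1), $\xi'$ is also a limit of $\xi_\eta$. This proves the claim.

The points $\xi$ and $\xi^*$ are linked, so $\xi$ specializes to $\xi^*$ by \eqref{E:linked}. Therefore $\xi\in\sU$.
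\end{proof}

\subsection{Projectivity}

We first record the cycle by a morphism to a projective scheme. We then find a line bundle that is ample on the fibers.

\begin{lemma}\label{L:chow}
There is a morphism from $M_\tau$ to a projective scheme under which two anchored curves have the same image if and only if their pairs $(C,Z)$ are isomorphic.
\end{lemma}
\begin{proof}
Let $\bP\to\Mbar_g$ be the projective bundle of hyperplanes for the tricanonical embedding. Choose $N>0$ such that $\cL^N$ descends to the coarse universal curve over $\sU_\tau$. Tensor $[\sigma^N:\cO\to\cL^{-N}]$ with the Koszul complex of the universal hyperplane section, and push forward to $\bP\times_{\Mbar_g}\sU_\tau$. The result is a perfect complex that is generically exact on each fiber over $\sU_\tau$. Its Knudsen--Mumford divisor \cite{KM76} is a relative Cartier divisor, compatible with base change.

In a fiber, the direct image of $[\cO\to\cL^{-N}]$ on $C$ has cohomology of finite length, with Euler characteristic $Nm_p$ at $p$ by the proof of Lemma~\ref{L:specialization}. By additivity, the divisor is the Chow form of $NZ$. It is effective on all fibers, hence effective, since $\sU_\tau$ is reduced. We get a morphism from $\sU_\tau$ to the projective bundle over $\Mbar_g$ of hypersurfaces of degree $Nd$ in $\bP$. The coarse space of this bundle is the required projective scheme.
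\end{proof}

Fix $(C,Z)$, and orient the nodes of $C$. Let $\sF$ be the reduced stack of points of $\sU_\tau$ over $(C,Z)$. Its good moduli space is finite and surjective over the corresponding fiber in Lemma~\ref{L:chow}. By Lemma~\ref{L:specialization}, the slope is locally constant on the nodal locus of the coarse universal curve over $\sF$. So the nodes of slope $a$ over $x$ define a line bundle $\delta_{x,a}$ on $\sF$, with a section that vanishes exactly where $a\in S_x$. Locally it is the pullback of the corresponding branch of the boundary of the stack of nodal curves.

\begin{lemma}\label{L:intersection}
For a family in $\sF$ over a smooth connected projective curve $B$, we have
\[
\sum_a\deg\delta_{x,a}=\sum_aa\deg\delta_{x,a}=0\quad\text{for each }x,\qquad\text{and}\qquad (\cL\cdot\cL)=-\sum_{x,a}a^2\deg\delta_{x,a}.
\]
\end{lemma}
\begin{proof}
A node $n$ of the coarse family either persists over all of $B$ or is isolated. Write $a(n)$ for its slope. An isolated node contributes its thickness $\ell_n$ to $\deg\delta_{x,a(n)}$. Normalize the coarse surface. A persistent node gives sections $\Sigma_n^\pm$ on its two sides, and we put $\Gamma_n:=\Sigma_n^--\Sigma_n^+$. Its contribution to $\deg\delta_{x,a(n)}$ is $\Gamma_n^2$. The classes $\Gamma_n$ are orthogonal to one another and to $\cL$. Set
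\[
A_x:=\sum_{n\text{ over }x}\Gamma_n,\qquad Q:=\cL^\vee+\sum_na(n)\Gamma_n ,
\]
where the sums run over persistent nodes.

Pull back divisors from the normalization of $C$, extending them by zero on the components of the surface that are contracted in $C$. These pullbacks are orthogonal to one another and to the $\Gamma_n$. They are orthogonal to $\cL$ as well, because $V(\sigma)$ has finite image in $C$. Add to $A_x$ the pullback of $x^+-x^-$, where $x^\pm$ are the preimages of $x$. Subtract from $Q$ the pullback of $Z$, with each node $y$ lifted to $y^-$. The results are $\bQ$-linearly trivial on the generic fiber, so they are represented by vertical $\bQ$-divisors $A_x'$ and $Q'$.

Define the \emph{gradient} of a vertical divisor at an isolated node $n$ to be its coefficient on the $+$ side minus its coefficient on the $-$ side, divided by $\ell_n$. Two vertical divisors with gradients $\alpha_n$ and $\beta_n$ have intersection number $-\sum\ell_n\alpha_n\beta_n$. The degree of a vertical divisor on a component of a bridge is its gradient at the $+$ end minus its gradient at the $-$ end, where an end lying on a section counts as $0$. Every isolated node is joined to some $\Sigma^\pm_{n'}$ by a chain of such components. Starting from that section, one finds that $Q'$ has gradient $-a(n)$, and that $A'_x$ has gradient $-1$ over $x$ and $0$ elsewhere. The three identities are now the equations $A_x^2=(A_x')^2$, $A_x\cdot Q=A_x'\cdot Q'$ and $Q^2=(Q')^2$.
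\end{proof}

\begin{prop}\label{P:projective}
The space $M_\tau$ is projective.
\end{prop}
\begin{proof}
On the convex hull of each tile $X\in\tau_h$ put $\psi_h(a):=(a-\min X)(\max X-a)$. The function $a^2+\psi_h(a)$ is convex, and its maximal intervals of linearity are the hulls of the tiles. Assign to a node of slope $a$ over $x$ the number $\psi_{h(x)}(a+e_x)$. By the symmetries of $\tau$ and Lemma~\ref{L:specialization}, this is independent of the orientation and locally constant on the nodal locus over $\sU_\tau$. Let $\delta_\psi$ be the corresponding rational combination of boundary line bundles, and let
\[
H:=\delta_\psi-\langle\cL,\cL\rangle\in\operatorname{Pic}(\sU_\tau)_\bQ .
\]
The Deligne pairing is computed from a power of $\cL$ on the coarse curve.

Fix $\sF$ as above. Let $\mathbf X=(X_x)$ be a tuple such that each $X_x+e_x$ is a tile of $\tau_{h(x)}$. Subtracting a rational affine function from $a^2+\psi_{h(x)}(a+e_x)$, we obtain a function $\varphi_x\geq0$ that vanishes exactly on the hull of $X_x$. By Lemma~\ref{L:intersection}, $H$ has the same degree as
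\[
D_{\mathbf X}:=\sum_{x,a}\varphi_x(a)\,\delta_{x,a}
\]
on every complete curve in $\sF$. The canonical section of a multiple of $D_{\mathbf X}$ is non-zero exactly where $S_x\subset X_x$ for all $x$. These open sets cover $\sF$.

A one-parameter group of automorphisms of a point gives a morphism $\bP^1\to B\Gm\to\sF$, on which the degree of a line bundle is, up to sign, its weight. Some $D_{\mathbf X}$ is trivial on this curve. So $H$ and all the $D_{\mathbf X}$ have weight $0$, and stabilizers act on them through their component groups. By \cite[Thm.~10.3]{Alp13}, a multiple of $H$ descends to $M_\tau$, and multiples of the $D_{\mathbf X}$ descend with their sections to the good moduli space $M_\sF$ of $\sF$. Every complete curve in $M_\sF$ is dominated by a complete curve $B\to\sF$: lift its generic point, and fill in the finitely many missing points after a finite Galois extension, using \cite[Thm.~A.8]{AHH23}. Hence $H$ is numerically equivalent to each $D_{\mathbf X}$ on $M_\sF$.

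We claim that $H$ has positive degree on such a curve $B$. Choose $\mathbf X$ so that the generic types over $B$ satisfy $S_x\subset X_x$ and $S_x^\circ\subset X_x^\circ$. Then $\deg_BD_{\mathbf X}\geq0$. If equality holds, all fibers over $B$ have $S_x\subset X_x$, and so also $S_x^\circ\subset X_x^\circ$. The parameters at the nodes with $|X_x|=1$ are morphisms $B\to\Gm$, so they are constant. By \eqref{E:linked}, all fibers then specialize to the single point with types $X_x$ and these parameters. Thus $B\to M_\sF$ is constant, a contradiction.

Let $W\subset M_\sF$ be an integral closed subspace of dimension $r>0$. The section of some $D_{\mathbf X}$ is not identically zero on $W$, and by the claim it vanishes somewhere on $W$. By induction on $r$, we get $H^r\cdot W=H^{r-1}\cdot D_{\mathbf X}\cdot W>0$. The Nakai--Moishezon criterion for proper algebraic spaces \cite[Thm.~3.11]{Kol90} shows that $H$ is ample on $M_\sF$. So $H$ is ample on every fiber of the proper morphism of Lemma~\ref{L:chow}, and $M_\tau$ is projective.
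\end{proof}

\subsection{The proof of Theorem \ref{T:main}}

\begin{proof}
The bijection is given by Propositions~\ref{P:existence} and \ref{P:classification}, and projectivity is Proposition~\ref{P:projective}. Let $d=0$. The stack $\sU_\tau$ is integral, hence so is $M_\tau$. The morphism $M_\tau\to\overline M_g$ is proper, and it is an isomorphism over $M_g$. All cycles vanish and there are no parameters, so Lemma~\ref{L:points} shows that $\sU_\tau$ has finitely many points over each stable curve. The morphism is therefore finite and birational. Since $\overline M_g$ is normal, it is an isomorphism.
\end{proof}

\section{The stack of all anchored curves}

In this section we take the non-smoothable points into account, and we prove Theorem~\ref{T:open}. Call a node \emph{negative} if $m_x<0$. We will repeatedly use the following special case of Lemmas~\ref{L:points} and \ref{L:construction}.
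\begin{enumerate}
\item[$(*)$] In a degeneration with no smoothed node, a point over $(C_\eta,Z_\eta)$ whose types $S_x$ all have at least two elements specializes to the point over $(C_0,Z_0)$ with types $S_x+q_+$.
\end{enumerate}

\subsection{Obstructions}

\begin{lemma}\label{L:connected}
Let $d\geq0$, and let $\sU\subset\Anc_g^d$ be a non-empty open substack with a proper good moduli space. Then $\sU$ is connected, and $\sU\cap\sS_g^d=\sU_\tau$ for some $\tau$.
\end{lemma}
\begin{proof}
Choose a point of $\sU$ that minimizes the sum of $|m_x|$ over the negative nodes. By Corollary~\ref{C:smoothing}(2) we may assume that all of its nodes are negative. If there is a node, then $Z$ contains a smooth point $p$, since $d\geq0$. By $(*)$ we stay in $\sU$ when we replace $p$ by the generic point of its component. Now let $p$ tend to a node, and take a limit in $\sU$. This lowers the sum, a contradiction.

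So $\sU$ meets the irreducible locus of smooth curves. The same holds for each connected component of $\sU$, so there is only one. The non-empty closed substack $\sU\cap\sS_g^d$ of $\sU$ has a proper good moduli space \cite[Lem.~4.14]{Alp13}, and Theorem~\ref{T:main} applies.
\end{proof}

\begin{lemma}\label{L:obstruction}
In Lemma~\ref{L:connected}, suppose that $d=0$ and $\max X_0>\frac12$. Then $X_h\subset[-1,1]$ for all $h$.
\end{lemma}
\begin{proof}
If not, then by symmetry $\max X_h>1$ for some $h$. So $X_h-1$ is admissible for $m=-1$.

Suppose that $h=0$. Let $C$ be irreducible with one node $x$, and let $p$ be its generic point. Consider the point of type $X_0-1$ over $(C,[p]-[x])$. When $p$ tends to $x$ along the $+$ branch, $(*)$ shows that it specializes to the point of type $X_0$ over $(C,0)$. So it lies in $\sU$. When $p$ tends to $x$ along the $-$ branch, it has a limit in $\sU$, which lies over $(C,0)$ and whose type contains $X_0-1$. This gives $X_0-1\subset X_0$, which is absurd.

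Suppose that $h\geq1$. Let $C$ have exactly two nodes: a separating node $x$ with $h(x)=h$, and a non-separating node $y$ on the $+$ side. Let $p$ be the generic point of that side. We list types in the order $(x,y)$. By $(*)$, the point with types $(X_h-1,X_0)$ over $(C,[p]-[x])$ specializes into $\sU_\tau$, so it lies in $\sU$. Among the points of $\sU$ over $(C,[p]-[x])$ whose types contain these, choose one whose types $(T,S)$ are maximal.

Let $p$ tend to $y$ along either branch, so that $q_+=q\in\{0,1\}$ at $y$. There is a limit in $\sU$ over $(C,[y]-[x])$, with types $T'\supset T$ and $S'\supset S+q$. By $(*)$, the types $(T',S'-q)$ occur in $\sU$ over $(C,[p]-[x])$, so they equal $(T,S)$. Thus both $(T,S)$ and $(T,S+1)$ occur in $\sU$ over $(C,[y]-[x])$.

Since $\pm\frac12\in X_0^\circ$, both $S^\circ$ and $S^\circ+1$ contain $\frac12$. By Lemmas~\ref{L:construction} and \ref{L:points}, the two points are limits of the same point, namely the one of type $T$ on a smoothing of $y$ with center $\frac12$. By Corollary~\ref{C:union}, the types $(T,S\cup(S+1))$ occur in $\sU$ over $(C,[y]-[x])$. By $(*)$ they also occur over $(C,[p]-[x])$, contradicting maximality.
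\end{proof}

\subsection{Extending a tiling system}

\begin{prop}\label{P:extension}
Let $\tau$ be a tiling system with $d>0$, or with $d=0$ and $X_0\subset[-\frac12,\frac12]$. Then there is an open substack $\sV\subset\Anc_g^d$ with a proper good moduli space such that $\sV\cap\sS_g^d=\sU_\tau$.
\end{prop}
\begin{proof}
If $d=0$, put $\rho:=\max X_0$, and extend $\tau_0$ to the periodic tiling of $\bR$ by the integer translates of $X_0$, $\{\rho\}$, $\{-\rho\}$ and $\{\rho,1-\rho\}$. For $h\geq1$ let
\[
J_h:=[-hN,\ d+(g-h)N],
\]
where the integer $N$ is so large that all tiles of $\tau_h$ lie in the interior of $J_h$. Extend $\tau_h$ to a tiling of $J_h$ whose tiles are contained in $J_h$, by adding one tile with two elements at each end, together with the necessary singletons. This preserves the symmetries.

Let $\sV\subset\Anc_g^d$ be the locus where each $S_x+e_x$ is contained in a tile of the extended tiling. When $Z$ is effective, $S_x^\circ+e_x$ meets $[0,d]$, so $\sV\cap\sS_g^d=\sU_\tau$. Since the extended $\tau_0$ is periodic, Steps 1 and 2 in the proof of Proposition~\ref{P:existence} apply with $\Anc_g^d$ in place of $\sS_g^d$. So $\sV$ is open, $\Theta$-complete and $S$-complete.

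The tiles of $\tau_0$ have diameter at most $1$. By \eqref{E:admissible}, negative nodes in $\sV$ are therefore separating. For a separating node, $e_x\le\max(S_x+e_x)\le d+gN$. This holds for both orientations, so $m_x\geq-d-2gN$. Thus all multiplicities are bounded below, and hence all $m_x$ and $e_x$ are bounded. Finitely many types occur, and $\sV$ is bounded as in Step 3 of that proof.

It remains to find limits. By Corollary~\ref{C:smoothing}(2), the points all of whose nodes are negative contain a dense open substack of $\sV$. As in Step 4, it suffices to treat such a $K$-point. It has no parameters, so it is determined by its cycle and types. Take its stable reduction. By Lemma~\ref{L:construction}, it has a limit in $\sV$ provided that, at every smoothed node $x$ with center $c$, the number $c+e_x$ lies in the interior of a tile. This is automatic if $x$ is non-separating.

Let $x$ be separating, with $h=h(x)$. We must show that $c+e_x\in J_h$. By symmetry, it suffices to show that $e_x\ge-hN$. Let $y$ be a negative node of $C_0$ on the $+$ side of $x$. It is persistent, so it is separating. Orient it so that its $+$ side $C_y$ does not contain $x$. The degree of $Z_0$ on $C_y$, including $y$, is at least the corresponding degree in the generic fiber, which is
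\[
m_y+e_y>\min(S_y+e_y)\geq-h(y)N .
\]
The maximal subcurves $C_y$ are disjoint, and their genera add up to at most $h$. On the rest of the $+$ side of $x$, the cycle $Z_0$ is effective. Hence $e_x\geq-hN$.
\end{proof}

\subsection{The proof of Theorem \ref{T:open}}

\begin{proof}
(1). Suppose that no $X^\circ$ contains two integers. By Lemma~\ref{L:specialization}, each type of a generization of a point of $\sU_\tau$ lies in an integer translate of a tile. By \eqref{E:admissible}, such a generization has no negative node. So it lies in $\sS_g^d$, and hence in $\sU_\tau$. The locally closed set $|\sU_\tau|$ is therefore open in $|\Anc_g|$.

We check that the corresponding open substack is reduced. As in \cite[Obs.~3.3.1]{HFIS26}, it is open in a stack of maps to $\mathbb A^1/\Gm$. So it has a quasi-smooth derived enhancement of virtual dimension $3g-3+\chi(\cL^\vee)-\chi(\cO)=3g-3+d$. This is its actual dimension, so it is a local complete intersection. It is generically smooth, hence reduced.

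Conversely, suppose that $X\in\tau_h$ and that $X^\circ$ contains two integers. Then $\tau_h$ is not periodic, so $X^\circ$ meets $[0,d]$. It therefore contains an integer $j\in[0,d]$ and one of $j\pm1$. After reversing the orientation we may assume that it contains $j+1$. There is a point of $\sU_\tau$ with one node $x$, where $h(x)=h$, $m_x=0$, $e_x=j$ and $S_x=X-j$. By $(*)$ with $q_+=1$, it is a specialization of a point with $m_x=-1$ and type $X-j-1$. So $\sU_\tau$ is not open.

\medskip\noindent(2). These stacks have the required property by (1) and Theorem~\ref{T:main}. Conversely, let $\sU\to\overline M_g$ be a good moduli space. Then $\sU$ is connected and contains smooth curves, so it lies in some $\Anc_g^d$ with $d\geq0$. For a stable curve $C$ over an algebraically closed field $\kappa$, all $\kappa$-points of $\sU$ over $C$ specialize to a single closed point of the fiber. By Lemma~\ref{L:specialization}, they have the same cycle up to $\Aut(C)$. For smooth $C$, the openness of $\sU$ now forces $d=0$. The closed substack $\sU\cap\sS_g^0$ has closed and dense image in $\overline M_g$, so it meets every fiber. Hence all cycles vanish on $\sU$, and we conclude by Lemma~\ref{L:connected} and (1).

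\medskip\noindent(3). The first claim is Lemma~\ref{L:connected}. The listed systems occur by Proposition~\ref{P:extension} and (1). No others occur, by Lemma~\ref{L:obstruction}.

\medskip\noindent(4). By Lemma~\ref{L:obstruction}, all $X_h$ lie in $[-1,1]$, so $\sU_\tau\subset\PM_g$. By (1), $\sU_\tau$ is open and closed in the connected stack $\sU$, so the two are equal. Finally, consider an increasing union of open substacks of $\Anc_g^0$ with proper good moduli spaces that contains $\PM_g$. All sufficiently large members contain a fixed point of $\PM_g$ with a non-separating node of type $\{-1,1\}$. These members are therefore contained in $\PM_g$, and so is the union.
\end{proof}

\end{document}
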